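\documentclass[a4paper,USenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\NP}{\textsf{NP}}
\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\Mem}{\mathcal{M}}
\newcommand{\Dfa}{\mathcal{D}}
\newcommand{\minit}{m_{\mathsf{init}}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Safe}{\mathsf{Safe}}

\title{Which Memories Suffice for Regular Objectives? A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
In a game with a regular objective, one player tries to produce a finite word of a given regular language and the other tries to prevent it.
Bouyer, Fijalkow, Randour, and Vandenhove characterized the chromatic memory structures with which each player can play optimally, and proved that deciding whether a small one exists is \NP-complete.
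We give short, self-contained proofs of these theorems, for arenas of any cardinality.
For reachability, we fix one memoryless strategy of the product game and query it at the least winning residual.
One inequality and the pigeonhole principle show that the result is optimal.
For \NP-hardness, we encode graph coloring directly, which shows that the problem is already hard for three memory states and finite languages.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a game on a graph, two players move a token along colored edges, and the resulting sequence of colors determines the winner.
When the game models a system and its environment, a winning strategy is a controller, and we would like it to be small.

\subparagraph*{Chromatic memory.}
A chromatic memory structure~\cite{Kop08} is an automaton that reads the colors of a play.
A strategy based on it sees only the current vertex and the current state of this automaton.
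The structure \emph{suffices} for an objective if such strategies can play optimally on every graph.

\subparagraph*{Regular objectives.}
A regular language gives a \emph{reachability} objective (some prefix of the play is in the language) and a \emph{safety} objective (no prefix is).
Bouyer, Fijalkow, Randour, and Vandenhove~\cite{BFRV23} determined which structures suffice for them.
For safety, prefixes leading to the same memory state must be comparable.
For reachability, in addition, any cycle of the memory that improves the prefix must win when repeated forever.
They also proved that deciding whether $k$ memory states suffice is \NP-complete for both objectives.

\subparagraph*{Contributions.}
We reprove the two characterizations and the complexity theorem in full, without using any lemma of~\cite{BFRV23}.
The gain is in the two long arguments of that paper.
\begin{itemize}
\item \emph{Sufficiency for reachability.}
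The original proof selects a quickest strategy for each vertex and memory state, and compares the ordinal ranks of their trees along a play.
It then cuts the play into cycles, locates a strict decrease inside one of them, and rotates that cycle.
We use a single memoryless strategy of an ordinary reachability game as a black box, and we cut the play exactly at the strict decreases.
This removes the strategy trees, the comparison of ranks, and the rotation.
Ordinals remain only inside the textbook attractor construction.
\item \emph{\NP-hardness.}
The original proof translates memory structures into monotone decompositions of automata and then encodes Hamiltonian cycles.
We replace both steps by a finite language with a one-line definition, for which $k$ memory states suffice exactly when a given graph is $k$-colorable.
Unlike the original reduction, this one works for each fixed $k\ge 3$.
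\end{itemize}
The other arguments (necessity, safety, and membership in \NP) are condensed forms of those in~\cite{BFRV23}, included so that the proof is complete.

\subparagraph*{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:overview} reviews earlier work and states the theorems, which are proved in Sections~\ref{sec:safety}, \ref{sec:reach}, and~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:prelim}

Fix a non-empty, possibly infinite set $C$ of colors.

\subparagraph*{Arenas and strategies.}
An \emph{arena} has vertices $V=V_1\uplus V_2$ and edges $E\subseteq V\times C\times V$.
It may have any cardinality, and every vertex has an outgoing edge.
Player $\mathcal{P}_i$ chooses the next edge at the vertices of $V_i$.
The arena is \emph{one-player} if $V_2=\emptyset$, and \emph{finitely branching} if each vertex has finitely many outgoing edges.
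A \emph{play} is an infinite path.
A \emph{strategy} of $\Pone$ assigns an outgoing edge to each finite path ending in $V_1$.
It \emph{wins from $v$ for $X\subseteq C^\omega$} if all plays from $v$ that follow it have their color sequence in $X$.
We call the pair $(v,X)$ \emph{winning} if such a strategy exists.

\subparagraph*{Objectives.}
An \emph{objective} is a set $W\subseteq C^\omega$.
For $A\subseteq C^*$, the \emph{general reachability objective} $\Reach(A)$ consists of the infinite words with a prefix in $A$.
Its complement is the \emph{general safety objective} $\Safe(A)$.
Both are called \emph{regular} when $A$ is recognized by a finite automaton.

\subparagraph*{Residuals.}
For $X\subseteq C^\omega$ and $w\in C^*$, let $X\cdot w=\{x\in C^\omega\mid wx\in X\}$.
This operation is monotone in $X$, and $(X\cdot w)\cdot w'=X\cdot ww'$.
The \emph{residuals} of $W$ are the sets $W\cdot u$ for $u\in C^*$.
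They form a set $Q$, which is finite if $W$ is regular.
We write $\top=C^\omega$, so that $\top\cdot w=\top$ for all $w$.
The \emph{prefix preorder} compares finite words by inclusion of their residuals.
It is \emph{well-founded} if every non-empty chain of residuals has a least element.

If $W=\Reach(A)$, then $W\cdot u=\top$ as soon as $u$ has a prefix in $A$.
Hence, for $q\in Q\cup\{\top\}$,
\begin{equation}\label{eq:open}
x\in q\iff q\cdot y=\top\text{ for some prefix $y$ of $x$.}
\end{equation}
Dually, an infinite word belongs to $\Safe(A)$ if and only if none of its prefixes has an empty residual.

\begin{lemma}\label{lem:lasso}
If $q\not\subseteq q'$ are residuals of a regular objective, then $q\setminus q'$ contains an ultimately periodic word.
\end{lemma}
\begin{proof}
Up to complementing and exchanging $q$ and $q'$, the objective is a reachability objective.
Take $x\in q\setminus q'$.
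By~\eqref{eq:open} and the finiteness of $Q$, it has prefixes $y$ and $yz$, with $z$ non-empty, such that $q\cdot y=\top$ and $q'\cdot y=q'\cdot yz\neq\top$.
Then $yz^\omega\in q\setminus q'$.
\end{proof}

\subparagraph*{Memory structures.}
A \emph{memory structure} $\Mem$ has a set $M$ of states, an initial state $\minit$, and an update function $(m,c)\mapsto m\cdot c$, which we extend to words.
A strategy \emph{based on $\Mem$} is given by a map $\sigma\colon V_1\times M\to E$: at vertex $v$, after the colors $u$, it plays $\sigma(v,\minit\cdot u)$.
It is \emph{optimal} for $W$ if it wins from every $v$ such that $(v,W)$ is winning.
The structure $\Mem$ \emph{suffices} for $W$ if every arena admits an optimal strategy based on $\Mem$.

The residuals compatible with a memory state $m$ form the set
\[
\Gamma_m=\{W\cdot u\mid u\in C^*,\ \minit\cdot u=m\}.
\]
We have $W\in\Gamma_{\minit}$, and $q\in\Gamma_m$ implies $q\cdot c\in\Gamma_{m\cdot c}$.

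\section{Technical overview}\label{sec:overview}

\subparagraph*{Related works.}
The closest work is~\cite{BFRV23}, where the theorems below were first proved.
We keep its idea of playing for the least winning residual, together with inequality~\eqref{eq:step} below.
That idea goes back to the study of safety objectives by Colcombet, Fijalkow, and Horn~\cite{CFH14}.

For a memory with one state, the reachability theorem also follows from the characterization of Bouyer, Casares, Randour, and Vandenhove~\cite{BCRV24} for deterministic B\"uchi automata.
That paper introduced progress-consistency, and proves sufficiency with Ohlmann's universal graphs~\cite{Ohl23}.
Casares and Ohlmann~\cite{CO26} characterized all positional $\omega$-regular objectives, and the \emph{drops} in our proof play the role of the \emph{resets} in their treatment of open objectives.
Language-theoretic forms of their characterization appear in~\cite{CI26,NP26}.
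Casares and Ohlmann also placed the computation of the memory of $\omega$-regular objectives in \NP~\cite{CO25}, again through universal graphs.
We use none of these results.

Graph coloring is a familiar source of hardness for state minimization~\cite{Pfl73}.
Casares~\cite{Cas22} used it for the chromatic memory of Muller conditions, and we borrow from him the memory that stores the color of the last vertex read.
The use of special letters to prescribe the order of the residuals comes from~\cite{BFRV23}.

\subparagraph*{Monotony and safety.}
We state the conditions of~\cite{BFRV23} in terms of residuals.

\begin{definition}
An objective $W$ is \emph{$\Mem$-strongly-monotone} if every $\Gamma_m$ is a chain for inclusion.
\end{definition}

Complementation reverses inclusions, so $W$ has this property if and only if its complement does.

\begin{theorem}[Safety]\label{thm:safety}
Let $W$ be a general safety objective and $\Mem$ a memory structure.
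\begin{enumerate}
\item Suppose that the prefix preorder is well-founded, as it is when $W$ is regular. Then $\Mem$ suffices for $W$ if and only if $W$ is $\Mem$-strongly-monotone.
\item Without that assumption, the same equivalence holds over finitely branching arenas.
\end{enumerate}
\end{theorem}

\subparagraph*{Progress and reachability.}
To reach a target, a strategy must also avoid postponing the win forever.

\begin{definition}
An objective $W$ is \emph{$\Mem$-progress-consistent} if, for all $m\in M$, $q\in\Gamma_m$, and $w\in C^*$,
\[
m\cdot w=m\ \text{ and }\ q\subsetneq q\cdot w\quad\Longrightarrow\quad w^\omega\in q.
\]
\end{definition}

\begin{theorem}[Reachability]\label{thm:reach}
A finite memory structure $\Mem$ suffices for a regular reachability objective $W$ if and only if $W$ is $\Mem$-strongly-monotone and $\Mem$-progress-consistent.
\end{theorem}

The idea is that $\Pone$ does not know the true residual, so she assumes the worst one from which she can still win.
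If she eventually never has to lower this estimate, she is following a winning strategy.
If she lowers it infinitely often, the true residual keeps turning out better than she assumes, and progress-consistency turns this into a win.

\subparagraph*{Lift to arbitrary arenas.}
For regular objectives, Lemmas~\ref{lem:nec-mon} and~\ref{lem:nec-prog} derive both conditions from finite one-player arenas.
Together with the two theorems, they recover the lift of~\cite{BFRV23}.

\begin{corollary}
A finite memory structure that suffices for a regular objective in finite one-player arenas suffices for it in all arenas.
\end{corollary}

\subparagraph*{Complexity of small memory structures.}
The problem \textsc{Memory-Safe} takes a deterministic finite automaton for a language $L$ and an integer $k$.
It asks whether some memory structure with at most $k$ states suffices for $\Safe(L)$.
The problem \textsc{Memory-Reach} asks the same for $\Reach(L)$.

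\begin{theorem}[Complexity]\label{thm:np}
\textsc{Memory-Safe} and \textsc{Memory-Reach} are \NP-complete.
They remain so for every fixed $k\ge 3$, even when $L$ is finite.
\end{theorem}

\section{Characterization for safety objectives}\label{sec:safety}

In the arenas built for necessity, all vertices belong to $\Pone$, and attached paths use fresh vertices.
A \emph{ray} is an infinite such path.
A ray with an ultimately periodic label can be replaced by a finite path followed by a cycle.

\begin{lemma}\label{lem:nec-mon}
If $\Mem$ suffices for $W$ in finitely branching one-player arenas, then $W$ is $\Mem$-strongly-monotone.
If $W$ is regular, finite one-player arenas are enough.
\end{lemma}
\begin{proof}
Suppose that $\minit\cdot u=\minit\cdot u'$ and that $q=W\cdot u$ and $q'=W\cdot u'$ are incomparable.
Pick $x\in q\setminus q'$ and $x'\in q'\setminus q$.
Let paths labeled $u$ and $u'$ enter a vertex $v$, and let rays labeled $x$ and $x'$ leave it.
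Player $\Pone$ can win from the start of either path.
A strategy based on $\Mem$ takes the same ray in both cases, so it loses in one of them.
If $W$ is regular, Lemma~\ref{lem:lasso} lets us make the arena finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
Necessity is Lemma~\ref{lem:nec-mon}.
For sufficiency, fix an arena.
For $v\in V_1$ and $q\in Q$, let $E(v,q)$ be the set of edges $(v,c,v')$ such that $(v',q\cdot c)$ is winning.
This set grows with $q$, and it is non-empty if $(v,q)$ is winning.
Given $v$ and $m$, the non-empty sets among the $E(v,q)$ with $q\in\Gamma_m$ therefore form a chain.
If there are any, one of them is least, because either the preorder is well-founded or $v$ has finitely many outgoing edges.
Choose $\sigma(v,m)$ in that set, and arbitrarily if there is none.

Consider a play following $\sigma$ from a winning vertex.
The pair formed by the current vertex and the residual of the current prefix remains winning.
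Indeed, the moves of $\sigma$ preserve this by construction, and every move of $\Ptwo$ preserves it.
So no prefix has an empty residual, and the play is won.
\end{proof}

\section{Characterization for regular reachability objectives}\label{sec:reach}

\begin{lemma}\label{lem:nec-prog}
If $\Mem$ suffices for $W$ in finitely branching one-player arenas, then $W$ is $\Mem$-progress-consistent.
If $W$ is regular, finite one-player arenas are enough.
\end{lemma}
\begin{proof}
Suppose that the condition fails for $m=\minit\cdot u$, $q=W\cdot u$, and a word $w$.
Pick $x\in(q\cdot w)\setminus q$.
Attach to a vertex $v$ an incoming path labeled $u$, a cycle labeled $w$, and a ray labeled $x$.
From the start of the path, $\Pone$ can win by producing $uwx$.
A strategy based on $\Mem$ is in state $m$ at every visit to $v$, so it produces $ux$ or $uw^\omega$, and both lose.
If $W$ is regular, Lemma~\ref{lem:lasso} lets us make the arena finite.
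\end{proof}

Now fix an arena and a regular reachability objective $W$.
The \emph{product game} has positions $(v,q)\in V\times(Q\cup\{\top\})$, and a move from $(v,q)$ to $(v',q\cdot c)$ for each edge $(v,c,v')$.
The next lemma is the classical fact that reachability games have memoryless optimal strategies (see, e.g.,~\cite{Zie98}).
It does not involve $\Mem$ or either of the two conditions.

\begin{lemma}[Folklore]\label{lem:attr}
Player $\Pone$ has a memoryless strategy $\tau\colon V_1\times(Q\cup\{\top\})\to E$ in the product game with the following property.
Every play that follows $\tau$ from a winning pair visits only winning pairs and reaches $V\times\{\top\}$.
\end{lemma}
\begin{proof}
Give rank $0$ to $V\times\{\top\}$.
By transfinite induction, give rank $\beta$ to an unranked pair $(v,q)$ if some successor (when $v\in V_1$) or every successor (when $v\in V_2$) has rank below $\beta$.
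Let $\tau$ decrease the rank whenever it is positive.
From a ranked pair, the ranks along a play following $\tau$ decrease to $0$ and stay there.
From a pair that is never ranked, $\Ptwo$ can keep the play among such pairs.
By~\eqref{eq:open}, the ranked pairs are thus exactly the winning ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Necessity is given by Lemmas~\ref{lem:nec-mon} and~\ref{lem:nec-prog}.
Assume both conditions.
Let $p(v,m)$ be the least element $q$ of the finite chain $\Gamma_m\cup\{\top\}$ such that $(v,q)$ is winning; it exists because $(v,\top)$ is winning.
Define
\[
\sigma(v,m)=\tau(v,p(v,m)).
\]
Let $v_0\xrightarrow{c_1}v_1\xrightarrow{c_2}\cdots$ follow $\sigma$, with $(v_0,W)$ winning.
Put $m_i=\minit\cdot c_1\cdots c_i$, $q_i=W\cdot c_1\cdots c_i$, and $p_i=p(v_i,m_i)$.
We must show that some $q_i$ equals $\top$.

The move from $(v_{i-1},p_{i-1})$ to $(v_i,p_{i-1}\cdot c_i)$ follows $\tau$, so the latter pair is winning.
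Since $p_{i-1}\cdot c_i\in\Gamma_{m_i}\cup\{\top\}$, minimality gives
\begin{equation}\label{eq:step}
p_i\subseteq p_{i-1}\cdot c_i.
\end{equation}
Minimality also gives $p_0\subseteq W$, and hence $p_i\subseteq q_i$ for all $i$.
Call $i$ a \emph{drop} if~\eqref{eq:step} is strict.

If there are finitely many drops, then from some point on the pairs $(v_i,p_i)$ form a play following $\tau$ from a winning pair.
So some $p_i$ is $\top$, and then $q_i=\top$.

Otherwise, two drops $i<j$ satisfy $(m_i,p_i,q_i)=(m_j,p_j,q_j)$.
Let $w=c_{i+1}\cdots c_j$.
Then $m_i\cdot w=m_i$ and, by~\eqref{eq:step},
\[
p_i=p_j\subsetneq p_{j-1}\cdot c_j\subseteq p_i\cdot w.
\]
In particular $p_i\ne\top$, so $p_i\in\Gamma_{m_i}$, and progress-consistency gives $w^\omega\in p_i\subseteq q_i$.
By~\eqref{eq:open}, $q_i\cdot w^n=\top$ for some $n$.
As $q_i\cdot w=q_i$, we get $q_i=\top$.
\end{proof}

Since the proof never looks at how $\tau$ wins, it applies beyond reachability.
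The following remark is not used elsewhere.

\begin{remark}\label{rem:omega}
Let $W$ be recognized by a finite deterministic parity automaton $\mathcal B$.
Suppose that the automaton of residuals (states $Q$, initial state $W$, update $q\mapsto q\cdot c$) suffices for $W$.
Then every finite $\Mem$ satisfying the two conditions suffices as well.

To see this, attach to each vertex $v$ an incoming path labeled $u$, for every $u\in C^*$.
An optimal strategy based on the residuals in this larger arena gives a map $\tau$ that wins from every winning pair; if $\top\notin Q$, define it arbitrarily on $V_1\times\{\top\}$.
Define $\sigma$ as above, so that~\eqref{eq:step} and $p_i\subseteq q_i$ hold again.
If there are finitely many drops, then $c_{i+1}c_{i+2}\cdots\in p_i\subseteq q_i$ for large $i$, and the play is won.
Otherwise, take drops $i<j$ that agree on the memory state, on $p$, and on the state of $\mathcal B$.
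Take them so late and so far apart that the priorities seen between them are exactly those seen infinitely often.
The play is then won if and only if $w^\omega\in q_i$, and $w^\omega\in p_i\subseteq q_i$ as before.
For a memory with one state, this also gives the sufficiency direction of~\cite{BCRV24} without universal graphs, since B\"uchi games have memoryless optimal strategies.
\lipicsEnd
\end{remark}

\section{Computational complexity of small memory structures}\label{sec:complexity}

The two propositions of this section prove Theorem~\ref{thm:np}.

\subparagraph*{Membership in \NP.}
We guess a memory structure and check the two conditions.

\begin{proposition}
\textsc{Memory-Safe} and \textsc{Memory-Reach} are in \NP.
\end{proposition}
\begin{proof}
Let $\Dfa$ be the input automaton, with states $S$ and final states $F$.
Making the final states absorbing does not change the objectives.
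Let $[s]$ be the set of infinite words whose run from $s$ visits $F$.
The residuals of $\Reach(L)$ are the sets $[s]$ with $s$ reachable.
Used as a memory structure, $\Dfa$ satisfies both conditions, since it determines the residual.
It is therefore enough to guess a structure $\Mem$ with at most $\min(k,|S|)$ states.

We have $[s]\not\subseteq[t]$ if and only if, in $\Dfa\times\Dfa$, a cycle within $F\times(S\setminus F)$ is reachable from $(s,t)$.
The sets $\Gamma_m$ are given by the reachable states of $\Mem\times\Dfa$.
So strong monotony can be checked in polynomial time.

Progress-consistency of $\Reach(L)$ fails if and only if there are a reachable pair $(m,s)$, a state $t\notin F$ with $[s]\subsetneq[t]$, and a word $w$ such that
\[
m\cdot w=m\qquad\text{and}\qquad s\cdot w=t\cdot w=t.
\]
Indeed, such a word $w$ violates the condition at $[s]$.
Conversely, if $w$ violates it at $[s]$, choose $n\ge1$ with $s\cdot w^n=s\cdot w^{2n}$ and call this state $t$.
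Then $t\notin F$ and $[s]\subsetneq[s]\cdot w\subseteq\dots\subseteq[s]\cdot w^n=[t]$, so $w^n$ is as required.
For each triple $(m,s,t)$, the existence of $w$ is a reachability query in $\Mem\times\Dfa\times\Dfa$.
\end{proof}

\subparagraph*{\NP-hardness.}
For each fixed $k\ge3$, deciding whether a graph is $k$-colorable is \NP-complete~\cite{GJS76}.
We build a language in which each edge of the graph is checked at its own time, and in which waiting never helps.

\begin{proposition}
Fix $k\ge 3$.
From a graph $G$ one can build, in polynomial time, a deterministic automaton for a finite language $L$ such that the following are equivalent:
$G$ is $k$-colorable;
a memory structure with at most $k$ states suffices for $\Safe(L)$;
such a structure suffices for $\Reach(L)$.
\end{proposition}
\begin{proof}
Let $G$ be a simple graph with vertex set $U\neq\emptyset$ and edges $e_1,\dots,e_r$, and let $d=k!$.
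The alphabet consists of $U$ and of the \emph{tests} $(j,a)$, for $1\le j\le r$ and $a\in e_j$.
Let
\[
L=\{\,u\,(j,a)\mid (j,a)\text{ is a test},\ u\in U^*,\text{ and either }|u|\le dj\text{ or }u\in U^{dj}a\,\}.
\]
An automaton for $L$ only needs the length read so far (up to $dr+1$), the last letter, and two more states, so it has polynomial size.
Let $W=\Reach(L)$.
Membership in $W$ is decided at the first test, which gives three facts.
\begin{enumerate}[(a)]
\item A word containing a test has residual $\emptyset$ or $\top$.
\item If $u,u'\in U^*$ and $|u|>|u'|$, then $W\cdot u\subseteq W\cdot u'$.
Indeed, $uy\,(j,a)\in L$ implies $|u'y|<|uy|\le dj+1$.
\item Two words of $U^*$ with the same length $\ell$ can only be told apart by an immediate test $(j,a)$ with $\ell=dj+1$.
So their residuals are incomparable if and only if $\ell=dj+1$ for some $j$ and their last letters are the two ends of $e_j$.
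\end{enumerate}
If $W\cdot u\subsetneq W\cdot uw$, then $uw$ contains a test by~(b), so $W\cdot uw=\top$ by~(a).
Hence $W$ is $\Mem$-progress-consistent for every $\Mem$.
By Theorems~\ref{thm:safety} and~\ref{thm:reach}, a finite $\Mem$ suffices for either objective if and only if $W$ is $\Mem$-strongly-monotone.
By (a)--(c), this means that
\begin{equation}\label{eq:sep}
\minit\cdot ua\neq\minit\cdot u'b\qquad\text{whenever }e_j=\{a,b\}\text{ and }u,u'\in U^{dj}.
\end{equation}

Given a proper $k$-coloring of $G$, the memory that stores the color of the last vertex read satisfies~\eqref{eq:sep}.
Conversely, let $\Mem$ have at most $k$ states and satisfy~\eqref{eq:sep}.
Fix $z\in U$.
The sequence $(\minit\cdot z^n)_{n\ge0}$ enters a cycle within $k$ steps, and the length of this cycle divides $d$.
So $m^*=\minit\cdot z^{dj}$ is the same state for all $j\ge1$.
By~\eqref{eq:sep}, the map $a\mapsto m^*\cdot a$ is a proper coloring of $G$ with at most $k$ colors.
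\end{proof}

\section{Conclusion}

The characterization for regular reachability objectives reduces to memoryless strategies in ordinary reachability games, one inequality, and the pigeonhole principle.
The hardness of minimizing memory comes directly from graph coloring, and already appears with three states.
Our reduction says nothing about the case of two states.

\end{document}
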